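\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\End}{\mathcal{E}nd}\newcommand{\Yb}{\overline Y}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Constant cycle surfaces and O'Grady tenfolds]{Constant cycle surfaces on holomorphic symplectic fourfolds via O'Grady tenfolds}
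\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Voisin's conjecture on the existence of constant cycle subvarieties for infinitely many locally complete families of polarized fourfolds of $K3^{[2]}$-type. They include the Iliev--Ranestad fourfolds, and infinitely many families whose moduli space is of general type. The surfaces are cut out by Lagrangian subvarieties of an auxiliary O'Grady tenfold. The main step, valid in every degree, shows that rational equivalence on this tenfold detects rational equivalence on the fourfold.
\end{abstract}
\maketitle

\section{Introduction}

Every projective $K3$ surface contains rational curves, and Beauville and Voisin showed that all their points have the same class in the Chow group \cite{BV}. On an irreducible holomorphic symplectic variety $X$ of dimension $2n$, such a curve has two analogues. One is a uniruled divisor. These were constructed by Charles, Mongardi and Pacienza \cite{CMP} on most projective varieties of $K3^{[n]}$-type, and on all of them when $n=2$. The other, which is the one needed to single out a $0$-cycle, is a subvariety of dimension $n$ of the following kind.

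\begin{definition}
A subvariety of $X$ is a \emph{constant cycle subvariety} if all its points are rationally equivalent in $X$. We write $S_iX$ for the union of the constant cycle subvarieties of dimension at least $i$.
\end{definition}

Mumford's theorem gives $\dim S_iX\le 2n-i$, and Voisin conjectured that equality holds for $0\le i\le n$ \cite{Voi16}; see also \cite[Section 7]{CMP}. For a fourfold of $K3^{[2]}$-type, what remains of the conjecture after \cite{CMP} is the existence of a constant cycle surface. As far as we know, this had been established for only two locally complete families of such fourfolds: the varieties of lines on cubic fourfolds \cite{Voi08} and the double EPW sextics \cite{Zha}. Both proofs use an explicit projective model.

Denote by $q$ the Beauville--Bogomolov form. Let $\mathfrak M_{2d}^\gamma$ be the moduli space of fourfolds of $K3^{[2]}$-type with a primitive polarization $h$ of square $2d$ and divisibility $\gamma\in\{1,2\}$. It is irreducible of dimension $20$, and $\gamma=2$ occurs exactly when $d\equiv3 \bmod 4$ \cite{GHS}. We prove the following.

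\begin{thm}\label{main}
Assume that $3d$ is a square, or that the equation
\begin{equation}\label{pell}
3y^2-dx^2=2\gamma^2
\end{equation}
has a solution in integers. Then every $(X,h)\in\mathfrak M_{2d}^\gamma$ contains a constant cycle surface. In particular, Voisin's conjecture holds for $X$.
\end{thm}

\begin{rmk}
Here are some cases to which the theorem applies.
\begin{enumerate}
\item[(i)] For $\gamma=1$, it covers all $d=3m^2$ and all $d=3m^2-2$. The case $d=1$ is that of double EPW sextics. For $d\geq12$ the moduli space is of general type \cite{GHS}, so its general member has no description by free parameters.
\item[(ii)] For $\gamma=2$, it covers $d=3,19,27,43,67,\dots$ The first two values correspond to varieties of lines and to the varieties of sums of powers of Iliev and Ranestad \cite{IR}.
\item[(iii)] It covers $d=2r$ for every prime $r\equiv5\bmod 24$. Indeed, let $(u,w)$ be the fundamental solution of $u^2-6rw^2=1$. Factoring $(u\pm1)/2$ gives a solution of $am^2-bn^2=1$ with $ab=6r$ and $a\ne1$. Congruences modulo $3$ and $r$ force $a=6$, and $(x,y)=(n,2m)$ solves \eqref{pell}.
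\end{enumerate}
We do not prove the conjecture in every degree, and we do not show that our surfaces are rational.
\end{rmk}

The uniruled divisors of \cite{CMP} are obtained by deforming rational curves. No comparable deformation theory is available for constant cycle surfaces, and we pass instead to a larger variety. If $X$ is a moduli space $M(v)$ of objects on a $K3$ surface, then $X$ is the deepest singular stratum of $M(2v)$. Its preimage $\Omega$ in O'Grady's resolution of $M(2v)$ is a quadric bundle over $X$. This picture survives on fourfolds that are not moduli spaces, and it controls their $0$-cycles.

\begin{thm}\label{corr}
Let $(X,h)$ be a general point of any of the spaces $\mathfrak M_{2d}^\gamma$. There exist a projective holomorphic symplectic tenfold $Y$ of O'Grady type, a subvariety $\Omega\subset Y$ of dimension $7$, a surjection $p:\Omega\to X$ and a correspondence $\Xi\in CH^4(Y\times X)_\Q$ such that
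$$\Xi_*[y]=[p(y)]\qquad\text{for all }y\in\Omega.$$
The triple $(Y,\Omega,p)$ has properties {\rm(a)} and {\rm(b)} of \S\ref{ss:og}.
\end{thm}

The gain is that $Y$ has Picard number at least two, even when $X$ has Picard number one. The hypothesis of Theorem \ref{main} provides a divisor class of square $0$ or $-4$ on $Y$. Such a class forces $Y$ to contain a degeneration of a rational Lagrangian subvariety. We intersect it with $\Omega$ and project to $X$.

As an application, we obtain a distinguished $0$-cycle defined exactly as on a $K3$ surface.

\begin{cor}\label{appli}
Under the hypothesis of Theorem \ref{main}, let $(X,h)\in\mathfrak M_{2d}^\gamma$ be very general. Any two constant cycle surfaces in $X$ have positive intersection number. Hence the points of the nonempty set $S_2X$ all have the same class $o_X\in CH_0(X)$.
\end{cor}

In higher Picard rank much more is known. Constant cycle Lagrangians exist on Lagrangian fibrations by Lin \cite{Lin}, and on moduli spaces of objects on $K3$ surfaces by Shen--Yin--Zhao \cite{SYZ} and Marian--Zhao \cite{MaZ}. We refer to \cite{CLZZ,MPP} for twisted $K3$ surfaces and abelian surfaces, and to \cite{Hua} for recent work on varieties of lines.

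Our proof of Theorem \ref{corr} starts from an idea of Markman, applied to Chow groups in \cite{MaZ}: the class of a point of a moduli space is a Chern class of an Ext complex. We also use Markman's description of that complex along the diagonal \cite{Mar}. The fourfolds that are moduli spaces lie on countably many divisors of $\mathfrak M_{2d}^\gamma$, and a rational equivalence valid on those divisors need not spread out. We therefore realize the required relation by a bounded family of stable vector bundles (Sections 2 and 3), which does spread out (Section 4). Theorem \ref{main} is proved in Section 5, and Corollary \ref{appli} in Section 6.

\medskip
The ground field is $\C$ and Chow groups have rational coefficients. By Roitman's theorem, this does not affect the rational equivalence of points of $X$.

\section{Special fourfolds and their O'Grady spaces}

\subsection{Lattices}
Fix $d$ and $\gamma$, and write $\mathfrak M=\mathfrak M^\gamma_{2d}$. In the lattice $U^3\oplus E_8(-1)^2\oplus\langle-2\rangle$ we may take $h\in U\oplus\langle-2\rangle$. Choose a prime $\ell\equiv-1\bmod 40d$. By quadratic reciprocity, none of $-1$, $-d$, $-5d$ is a square modulo $\ell$. For $j\ge1$, choose a primitive vector $\eta_j$ of square $-2\ell^2j^2$ in a second copy of $U$.

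\begin{definition}
A point $(X,h)\in\mathfrak M$ is \emph{special} if $\NS(X)=\Z h\oplus\Z\eta_j$ for some $j$ and some marking.
\end{definition}

For a moduli space $M_{\mathfrak s}(v)$ of Bridgeland stable objects on a twisted $K3$ surface, we identify $H^2(M_{\mathfrak s}(v),\Z)$ with $v^\perp$ by Mukai's isometry. Recall that the stability condition $\mathfrak s$, with central charge $Z$, determines an ample class $w_{\mathfrak s}\in v^\perp_{\mathbb R}$, dual to $\operatorname{Im}(-Z/Z(v))$ \cite{BM1}.

\begin{lem}\label{special}
Special points are Zariski dense in $\mathfrak M$. If $(X,h)$ is special, its ample cone is its positive cone. Moreover $X\cong M_{\mathfrak s}(v)$ on a twisted $K3$ surface, where $v^2=2$, the condition $\mathfrak s$ is generic for $v$ and $2v$, and $w_{\mathfrak s}$ is a positive multiple of $h$.
\end{lem}

\begin{proof}
Reduction modulo $\ell$ shows that $\Z h\oplus\Z\eta_j$ represents neither $-2$ nor $-10$. A fourfold with this N\'eron--Severi lattice therefore has no walls in its positive cone \cite{BHT}. By surjectivity of the period map, special points include the very general points of infinitely many distinct divisors of $\mathfrak M$.

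The Mukai lattice of a special $X$ contains the isotropic Hodge class $\ell jv+\eta_j$. So $X$ is birational to a moduli space of twisted sheaves \cite[Proposition 4.1]{Huy}. By \cite[Theorem 1.2]{BM2}, $X\cong M_{\mathfrak s}(v)$ for a $v$-generic $\mathfrak s$ with $w_{\mathfrak s}\in\mathbb R_{>0}h$.

Let $u_i$ be the classes of the stable factors of a semistable object of class $2v$. They are orthogonal to $h$, so $2u_i=a_iv+b_i\eta_j$ with $a_i,b_i\in\Z$ and $\sum a_i=4$. Since $-1$ is not a square modulo $\ell$, we have $u_i^2\neq-2$, hence $u_i^2\geq0$. As $Z(u_i)/Z(v)>0$ and $\ker Z$ is negative definite, each $u_i$ lies in the same half of the cone $\{u^2\ge0\}\subset\langle v,\eta_j\rangle_{\mathbb R}$ as $v$. Thus $4\geq a_i\geq\ell j|b_i|$, and $b_i=0$. So $\mathfrak s$ is generic for $2v$.
\end{proof}

\subsection{O'Grady spaces}\label{ss:og}
Let $X$ be special. Write $E_x$ for the object corresponding to $x\in X$, and put $\Yb=M_{\mathfrak s}(2v)$. This is a projective symplectic variety, with $H^2(\Yb,\Z)=v^\perp$, on which $h$ is ample. Its smooth locus $Y^s$ parametrizes stable objects. Its singular locus is $\Sigma=\operatorname{Sym}^2X$, and the singular locus of $\Sigma$ is $X$, embedded by $x\mapsto E_x\oplus E_x$.

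The blow-up $Y\to\Yb$ of the reduced subscheme $\Sigma$ is a holomorphic symplectic tenfold of O'Grady type. Its exceptional divisor $\widetilde\Sigma$ is irreducible, with general fibre $\PP^1$ over $\Sigma$; let $\sigma$ be its class. The preimage of $X$ is a smooth bundle $p:\Omega\to X$ of three-dimensional quadrics. Finally:
\begin{enumerate}
\item[(a)] the classes $h,\sigma\in\NS(Y)$ satisfy $q(h)=2d$, $q(\sigma)=-6$ and $q(h,\sigma)=0$, and $(h+\sigma)/2$ is integral if $\gamma=2$;
\item[(b)] every class in $\sigma^\perp\subset H^2(Y,\Q)$ restricts on $\Omega$ to a pull-back from $X$, we have $h|_\Omega=2p^*h$, and $-\sigma$ is $p$-ample.
\end{enumerate}
These facts are due to O'Grady, Lehn--Sorger and Perego--Rapagnetta \cite{OG1,LS,PR}. For their extension to twisted sheaves, and from there to Bridgeland moduli spaces, see \cite[\S7]{BM1}, \cite[\S\S2--4]{MeZ} and \cite{FFZ}.

\section{Vector bundles on special fourfolds}

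In this section $X$ is special. Sheaves may be twisted, and stability means slope stability with respect to $h$. We put $\kappa(F)=\ch(F)\exp(-c_1(F)/\operatorname{rk}F)$, which makes sense for twisted $F$. See \cite{HL} for the standard results on stability.

\subsection{Chern classes}
Let $\cK$ be the relative complex $R\!\operatorname{Hom}(E_{x},E_{x'})$ on $X\times X$. Let $\cK_x$ be its restriction to $\{x\}\times X$, and set $F_x=\mathcal H^1(\cK_x)$. Away from the diagonal, $\cK[1]$ is a bundle of rank two.

We recall the behaviour of $\cK$ along the diagonal from \cite{Mar}. It is locally a complex $\cO\to\cO^4\to\cO$ whose maps vanish on the diagonal. Their derivatives in a normal direction $u\in T_xX=\Ext^1(E_x,E_x)$ are Yoneda products. Up to sign, they are $1\mapsto u$ and the symplectic pairing with $u$. This has two consequences.

First, $F_x$ is reflexive, and fails to be locally free exactly at $x$.

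Second, blow up the diagonal, with exceptional divisor $D=\PP(T_X)$ and tautological subbundle $L$. The complex gives a monad $\cO(D)\to\cO^4\to\cO(-D)$. Its cohomology $N$ is a rank two bundle that agrees with $\cK[1]$ off $D$, and $N|_D=L^\perp/L$.

For $y\in Y^s$, corresponding to a stable object $G_y$, the spaces $\Ext^1(G_y,E_x)$ form a bundle $V_y$ of rank $(2v,v)=4$ on $X$. These are the fibres of a twisted bundle $V$ on $Y^s\times X$. The bundle $\End V$ is untwisted.

For a coherent sheaf $\cB$ on a smooth variety, define the Chow class
$$\varepsilon(\cB)=\ch_4(\cB)-\tfrac1{48}\ch_2(\cB)^2 .$$
If $A$ is a bundle of rank three with $c_1(A)=0$, then $\ch_4(A)=\ch_2(A)^2/12$. Therefore
\begin{equation}\label{vanish}
\varepsilon\big((\cO\oplus A)^{\oplus4}\big)=0 .
\end{equation}
Let $q^\vee\in H^2\otimes H^2$ be the tensor dual to $q$. On a fourfold of $K3^{[2]}$-type, its cup product is $\frac56c_2$, and $c_2^2=828$.

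\begin{lem}\label{chern}
The following hold in cohomology.
\begin{enumerate}
\item[(i)] The components of $\kappa_2(\cK[1])$ and $\kappa_2(V)$ in $H^2\otimes H^2$ are both $-q^\vee$.
\item[(ii)] We have $\kappa(\cK_x[1])=2+k_2+k_4$, where $k_2=-c_2(X)/12$ and $\int_X(k_4-k_2^2/12)=-1/6$.
\item[(iii)] We have $\ch(\End V_y)=4(2+k_2+k_4)^2$ and $\deg\varepsilon(\End V_y)=-8/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand the Mukai vector of a universal object by degree on the moduli space. After a formal twist, its degree two term lies in $H^2\otimes v^\perp$, and it is then, up to sign, the tensor defining Mukai's isometry. Grothendieck--Riemann--Roch gives (i).

By Serre duality, the two other K\"unneth components of $\kappa_2(\cK[1])$ both equal $k_2$. On the diagonal, $\cK[1]$ has class $T_X-2\cO$. Hence $2k_2-\frac56c_2=-c_2$.

On the blow-up of $x\in X$, the class of $\cK_x[1]$ is $N+\cO_D(D)-\cO_D$. So
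$$\kappa(\cK_x[1])=\kappa(N)+D^2+D^4/12.$$
As $N$ has rank two, $\kappa_3(N)=0$ and $\kappa_4(N)=\kappa_2(N)^2/12$. Thus $k_4-k_2^2/12=-\kappa_2(N)D^2/6$. Here $N|_D$ is the null-correlation bundle on $\PP^3$, so $\kappa_2(N)D^2=1$. This proves (ii).

Finally $\kappa(V_y)=2\kappa(\cK_x[1])$, since $v(G_y)=2v$. This gives $\ch(\End V_y)$, and $\varepsilon(\End V_y)=16(k_4-k_2^2/12)$.
\end{proof}

\subsection{Stability}

\begin{lem}\label{Fstable}
For general $x$, the sheaf $F_x$ is stable.
\end{lem}

\begin{proof}
Suppose not. A saturated rank one subsheaf of slope at least that of $F_x$ is unique, since two of them would make $F_x$ a sum of line bundles. These subsheaves therefore come from an exact sequence
$$0\to A\to N\to A'\otimes I_W\to0$$
on the blow-up of $X\times X$. Here $A,A'$ are twisted line bundles and $W$ has codimension at least two. Write $c_1(A\otimes A'^{-1})=\xi_1+\xi_2+mD$, with $\xi_i\in\NS(X)$ pulled back from the $i$-th factor. By assumption $q(\xi_2,h)\geq0$. In $H^4(X\times X,\Q)$ we have
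\begin{equation}\label{W}
4[W]=-4\kappa_2(\cK[1])+(\xi_1+\xi_2)^2 .
\end{equation}

Intersect \eqref{W} with $a^3\otimes a^3$, where $a$ is ample. Using Lemma \ref{chern}(i) and $\int_X\xi a^3=3q(a)q(\xi,a)$, we get
$$2q(a)+q(\xi_1,a)\,q(\xi_2,a)\geq0.$$
Hence $q(\xi_1,a)q(\xi_2,a)\geq0$ on the two boundary rays of the ample cone, which are isotropic by Lemma \ref{special}.

The sequence also gives a map $A\otimes A'^{-1}\to\End N$ which does not vanish identically on $D$. Restrict it to $D$ and push it down to $X$. We obtain a nonzero map from $\cO(\xi_1+\xi_2)$ to a bundle associated with $T_X$ by a representation of $\mathrm{Sp}_4$. By Yau's theorem, such a bundle is semistable of slope zero for every polarization. So $q(\xi_1+\xi_2,a)\le0$ for all nef $a$.

The two inequalities force $q(\xi_2,a)\le0$ on both boundary rays. As $q(\xi_2,h)\geq0$, it follows that $\xi_2=0$. Restricting \eqref{W} to $\{x\}\times X$ now shows that $c_2(X)/12$ is an integral class. This is absurd, since its square is $23/4$.
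\end{proof}

\begin{lem}\label{Vstable}
For general $y\in Y^s$, the bundle $V_y$ is stable.
\end{lem}

\begin{proof}
Let $V_{\bar K}$ be the fibre over an algebraic closure of $K=\C(Y)$. Let $(x_1,x_2)$ be the generic point of $X\times X$. The stable sheaves $F_{x_1}$ and $F_{x_2}$ have different singular points, so they are not isomorphic. Their restrictions to a general complete intersection curve $\Gamma$ of large degrees are then stable and non-isomorphic.

Apply semistable reduction to $G_{\bar K}$ along the divisor $\widetilde\Sigma$. The limit has stable factors $E_{x_1}$ and $E_{x_2}$. So $V_{\bar K}|_\Gamma$ specializes to an extension of $F_{x_1}|_\Gamma$ and $F_{x_2}|_\Gamma$, in some order. In particular $V_{\bar K}$ is semistable.

Suppose that $V'\subset V_{\bar K}$ is a nonzero proper saturated subsheaf of the same slope. We may choose $\Gamma$ so that $V'$ is a subbundle along it. Then $V'|_\Gamma$ specializes to one of the $F_{x_i}|_\Gamma$. Hence every such $V'$ has rank two and is stable.

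If $V'$ is Galois invariant, the moduli point of $V'|_\Gamma$ is defined over $K$. That of $F_{x_i}|_\Gamma$ is then defined over $\C(\widetilde\Sigma)$. This is impossible: $\C(\Sigma)$ is algebraically closed in $\C(\widetilde\Sigma)$, so $x_1$ and $x_2$ are conjugate over the latter field.

Otherwise $V'$ has a conjugate $V''\neq V'$. The injection $V'\oplus V''\to V_{\bar K}$ is an isomorphism in codimension one, hence an isomorphism. Thus $V'$ and $V''$ are locally free. Being conjugate, they have the same Chern classes in cohomology. So $\ch(\End V_{\bar K})=4\ch(\End V')$, and \eqref{vanish} contradicts Lemma \ref{chern}(iii).
\end{proof}

\subsection{Limits at the deepest stratum}

\begin{lem}\label{limit}
Let $x\in X$ be such that $F_x$ is stable. Let $R$ be the local ring of a smooth curve at a point. Consider a map $\operatorname{Spec}R\to\Yb$ sending the generic point into $Y^s$ and the closed point to $E_x\oplus E_x$. Let $\cB$ be a flat extension to $X_R$ of the generic fibre of $\End V$, whose special fibre $\cB_0$ is torsion free and semistable.

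Then, for any Jordan--H\"older filtration of $\cB_0$ with torsion free quotients, the associated graded sheaf is isomorphic to $(\End F_x)^{\oplus4}$ on $X\setminus\{x\}$.
\end{lem}

\begin{proof}
We work over $X\setminus\{x\}$. The sheaf $\End F_x$ is polystable, and its stable summands are locally free there. Let $\mathcal C$ be the category of successive extensions of these summands. A nonzero map between two summands is an isomorphism. Hence $\mathcal C$ is closed under kernels and cokernels, and it contains every saturated slope zero subsheaf of each of its objects.

After a finite extension of $R$, the given map is induced by a family of semistable objects. Its special member is a self-extension of $E_x$. Taking $\Ext^1$ into the universal object, we obtain a locally free extension $\cL$ of the generic fibre of $\End V$. Its special fibre $\cL_0$ lies in $\mathcal C$ and has graded sheaf $(\End F_x)^{\oplus 4}$. After scaling we may assume $\cB\subset\cL$.

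Let $I\subset\cL_0$ be the saturation of the image of $\cB_0$. By semistability, $I$ is zero or has slope zero, so $I$ and $\cL_0/I$ lie in $\mathcal C$. If $I\neq\cL_0$, replace $\cL$ by the kernel of $\cL\to\cL_0/I$. This is again locally free and contains $\cB$. Its special fibre lies in $\mathcal C$ and has the same graded sheaf as before.

Each step lowers the length of $\cL/\cB$ at the generic point of the special fibre. So we eventually reach $I=\cL_0$, and then $\cB=\cL$ in codimension one. Since $\cB_0$ is torsion free, $\cB$ is reflexive, and $\cB=\cL$.
\end{proof}

\section{Deforming the correspondence}

We now prove Theorem \ref{corr}. We consider families over an irreducible variety $B$ dominating $\mathfrak M$, with a Zariski dense set of \emph{special points} at which the fibres are the objects constructed above. Density persists when $B$ is replaced by an irreducible variety dominating it.

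Suppose that to each special point we attach a further object, taken from a bounded family. We may then assume that this object is defined over all of $B$. To see this, take the closure of the chosen points in a parameter space of finite type, and keep a component that dominates $B$.

\medskip\noindent\emph{Step 1: the tenfolds.}
The varieties $\Yb$ have canonical singularities and trivial canonical bundle, and $h$ is an ample line bundle of fixed volume. They form a bounded family by Koll\'ar's effective theorem \cite{Kol}. We thus have a polarized family $\overline{\mathcal Y}\to B$.

After shrinking $B$, the formation of the singular loci and of the blow-up commutes with passing to fibres. We obtain smooth families $Y_b\supset\Omega_b\to X_b$, and we choose $B$ so that the $(X_b,h)$ dominate $\mathfrak M$. Properties (a) and (b) are topological or open, so we may assume that they hold for all $b$.

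\medskip\noindent\emph{Step 2: the moduli maps.}
For special $b$ and general $y$, the bundle $\End V_y$ is polystable with trivial determinant, by Lemma \ref{Vstable}. Its Hilbert polynomial is independent of $b$, by Lemma \ref{chern}. So all these bundles occur in a family of polystable bundles with trivial determinant on the $X_b$, parametrized by a scheme $Q$ of finite type over $B$.

Shrink $B$ and choose a family of smooth complete intersection curves $\Gamma_b\subset X_b$ of large degrees. By Langer's restriction theorem \cite[Theorem 5.2]{Lan}, all members of $Q_b$ remain polystable on $\Gamma_b$. By Serre vanishing, restriction is bijective on homomorphisms between them. Let $\mathcal M\to B$ be the relative moduli space of semistable bundles of rank $16$ with trivial determinant on the $\Gamma_b$. The restriction map $r:Q\to\mathcal M$ then separates isomorphism classes.

For special $b$, consider the rational map
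$$\phi_b:\Yb_b\dashrightarrow\mathcal M_b,\qquad y\longmapsto\End V_y|_{\Gamma_b}.$$
We claim that these maps form a bounded family. A fixed power of the determinant line bundle embeds $\mathcal M_b$. Its sections extend to the whole stack of bundles with trivial determinant, where the unstable locus has codimension at least two. They therefore pull back to sections, on all of $Y^s_b$, of a fixed power of $\det R\Gamma(\Gamma_b,\End V)^{-1}$.

The class of $\Gamma_b$ is dual to a fixed multiple of $h$. By Grothendieck--Riemann--Roch and Lemma \ref{chern}(i), the first Chern class of this line bundle is thus a fixed multiple of $h$. Since $\Sigma$ has codimension two, $\phi_b$ is given by a linear system of Weil divisors of bounded degree on $\Yb_b$. This proves the claim. We may therefore assume that the $\phi_b$ come from a rational map $\phi:\mathcal Y\dashrightarrow\mathcal M$ over $B$.

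\medskip\noindent\emph{Step 3: the correspondence.}
The constructible set $\phi^{-1}(r(Q))$ is dense in each special fibre, hence dense in $\mathcal Y$. So $\phi$ lifts rationally to $Q$ on a generically finite cover $f:\mathcal Y'\to\mathcal Y$. After changing $B$, we may take $\mathcal Y'$ smooth and projective over $B$, with connected fibres.

We get a family $\cB$ of bundles on the $X_b$, parametrized by a dense open subset of $\mathcal Y'$. Since $r$ separates isomorphism classes, $\cB_{y'}$ depends only on $f(y')$. For special $b$ and general $y'\in Y'_b$, it is isomorphic to $\End V_{f(y')}$.

Extend $\varepsilon(\cB)$ to a cycle $\bar\varepsilon$ on $Y'_b\times X_b$, and set
$$\Xi=-\frac{3}{8\deg f}\,(f\times\mathrm{id})_*\bar\varepsilon .$$
For general $b$ and general $y'\in Y'_b$, we have
\begin{equation}\label{generic}
\Xi_*[f(y')]=-\tfrac38\,\varepsilon(\cB_{y'})\quad\text{in }CH_0(X_b).
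\end{equation}

\medskip\noindent\emph{Step 4: its value along $\Omega$.}
Choose a component of $f^{-1}(\Omega)$ dominating $\Omega$. Let $T$ be the irreducible variety of triples $t=(b,y',C)$, where $y'\in Y'_b$ lies on this component and $C\subset Y'_b$ is a smooth complete intersection curve through $y'$. Put $x=p(f(y'))$.

Call $t$ special if $b$ is special, $F_x$ is stable, and $\cB_c\cong\End V_{f(c)}$ for general $c\in C$. Special triples are dense in $T$. This follows from Lemma \ref{Fstable}, and from the fact that a general $C$ meets any given dense open subset of $Y'_b$.

Over the geometric generic point of $T$, Langton's theorem \cite{Lgt} extends $\cB|_C$ to a flat family whose fibre $\cB_0$ at $y'$ is torsion free and semistable. Choose a Jordan--H\"older filtration of $\cB_0$ with torsion free quotients $Q_i$. Spread all of this out over a generically finite cover of $T$.

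Shrink the base so that the filtration is a Jordan--H\"older filtration in every fibre. Shrink it further so that each of the following constructible conditions holds either everywhere or nowhere:
\begin{itemize}
\item $Q_i$ is locally free away from $x$;
\item $Q_i^{\vee\vee}\cong Q_j^{\vee\vee}$;
\item $Q_i^{\vee\vee}\cong\cO$.
\end{itemize}
Now apply Lemma \ref{limit} at one special triple. We find that for \emph{every} $t$, the sheaf $\bigoplus Q_i$ has the form $(\cO\oplus A)^{\oplus4}$ on $X_b\setminus\{x\}$, with $A$ locally free of rank three. Moreover $c_1(A)=0$, because $c_1(\cB_0)=0$.

By \eqref{vanish}, the $0$-cycle $\varepsilon(\cB_0)$ restricts to zero on $X_b\setminus\{x\}$. It is therefore a multiple of $[x]$, and Lemma \ref{chern}(iii) gives $\varepsilon(\cB_0)=-\frac83[x]$.

For general $t$, both sides of \eqref{generic} are induced by correspondences from $C$ to $X_b$. They agree on a dense open subset of $C$, whose points generate $CH_0(C)$. So they agree at $y'$, that is, $\Xi_*[f(y')]=[x]$. This proves $\Xi_*[y]=[p(y)]$ for general $b$ and general $y\in\Omega_b$. The same argument extends the identity to every $y\in\Omega_b$, and Theorem \ref{corr} is proved. \qed

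\section{Lagrangian cycles and proof of Theorem \ref{main}}

\subsection{Lagrangian cycles on O'Grady tenfolds}
Let $Y$ be of O'Grady type, and write $q^\vee$ also for the cup product of the dual form in $H^4(Y,\Q)$. For $\tau\in H^2(Y,\Q)$ with $t=q(\tau)$, put
$$P(\tau)=\tau^5-\tfrac5{16}\,t\,\tau^3q^\vee+\tfrac1{64}\,t^2\,\tau\,(q^\vee)^2 .$$
The Fujiki relation $\int_Ya^{10}=945\,q(a)^5$ says that top intersections of degree two classes are the moments $\mathbf E$ of a formal Gaussian vector with covariance $q$, in $b_2=24$ variables. For $R$ homogeneous of degree $m$, one has $\mathbf E[q^\vee R]=(24+m)\mathbf E[R]$. Hence, for $a\in H^2(Y,\Q)$,
\begin{equation}\label{hermite}
\int_YP(\tau)\,a^5=\mathbf E\big[(\tau^5-10t\tau^3+15t^2\tau)\,a^5\big]=120\,q(\tau,a)^5 .
\end{equation}

\begin{prop}\label{lagr}
Let $Y$ be projective of O'Grady type, and let $\tau\in\NS(Y)$ be primitive with $q(\tau)\in\{0,-4\}$. Then $Y$ carries an effective $5$-cycle $Z$ whose class is a nonzero multiple of $P(\tau)$, and any two points of whose support are joined by a chain of rational curves in $Y$.
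\end{prop}

\begin{proof}
In both cases $\tau$ has divisibility one. The monodromy group of $Y$ is the full group of orientation preserving isometries \cite{Ono}. By Eichler's criterion and the global Torelli theorem, the pair $(Y,\pm\tau)$ thus has a deformation type depending only on $q(\tau)$; compare \cite[\S2]{MO}. We first find $Z$ on a nonempty open set of such pairs, not necessarily projective.

\emph{Suppose $q(\tau)=-4$.} There is a pair containing a Lagrangian $\PP^5$ whose lines are dual to $\tau$ \cite[\S4.2]{MO}. This $\PP^5$ persists on all small deformations of the pair \cite{Voi92}.

Its class has middle degree and is annihilated by $\tau^\perp$. It is therefore invariant under the Lefschetz triples of the non-isotropic classes in $\tau^\perp$. These generate a subalgebra $\mathfrak{so}_{25}$ of the Looijenga--Lunts--Verbitsky algebra $\mathfrak{so}_{26}$. By \cite[Theorem 3.26]{GKLR}, $H^*(Y)=V_{(5)}\oplus V_{(2,2)}$, where $V_{(5)}$ is the subalgebra generated by $H^2$. The branching rule shows that $V_{(2,2)}$ has no $\mathfrak{so}_{25}$-invariants. So $[\PP^5]$ lies in $V_{(5)}$, on which the intersection form is nondegenerate. By \eqref{hermite}, it is a multiple of $P(\tau)$.

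\emph{Suppose $q(\tau)=0$.} Let $J\to\PP^5$ be the compactified intermediate Jacobian fibration of a general cubic fourfold \cite{LSV}. Its fibres are integral, of class $\tau^5=P(\tau)$, where $\tau$ is the pull-back of a hyperplane.

On each fibre $F$, the Hamiltonian vector fields generate a connected commutative algebraic group $G\subset\operatorname{Aut}(F)$ with a dense orbit. Stabilizers are affine. If $G$ is not affine, some circle in $G$ acts without fixed points, and $\chi(F)=0$. Since $\chi(J)=176904\neq0$, the group $G$ is affine for some fibre, and that fibre is rational.

The varieties $J$ have $20$ moduli. Their degenerate twistor deformations move the period in the direction of $\tau$ and do not change the fibres \cite{Ver,AR}. Together they fill an open subset of the $21$-dimensional deformation space of $(J,\tau)$.

\emph{Propagation.} Work over a small ball in the deformation space of any pair. For each $m$, the pairs of points joined by a chain of rational curves of degree at most $m$ form a closed analytic subset $R_m$ of the relative square. The effective cycles $Z$ of the required class with $|Z|\times|Z|\subset R_m$ form a closed analytic subset of the relative Barlet space. This subset is proper over the ball, by Bishop's theorem.

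The locus where such a cycle exists is therefore a countable union of closed analytic subsets. If it has an interior point, it is the whole ball, by Baire's theorem. We conclude by joining the open set found above to $(Y,\pm\tau)$ by a chain of balls.
\end{proof}

\subsection{Intersection with $\Omega$}

\begin{prop}\label{inter}
Let $(Y,\Omega,p)$ be as in Theorem \ref{corr}. There is a constant $c\neq0$ such that, for all $\tau\in H^2(Y,\Q)$,
$$\int_\Omega P(\tau)\,h^2=c\;q(h,\tau)^2\;q(\sigma,\tau)\,\big(16\,q(\sigma,\tau)^2+9\,q(\tau)\big).$$
\end{prop}

\begin{proof}
Consider the polynomial $\Phi(a)=\int_\Omega a^7$ on $H^2(Y,\C)$, and put $s(a)=q(\sigma,a)$. If $q(a)=0$, then $a^6=0$. So $\Phi$ and $d\Phi$ vanish along the quadric, and $q^2$ divides $\Phi$. By (b), $a^5|_\Omega=0$ for $a\in\sigma^\perp$, so $s^3$ divides $\Phi$. Hence $\Phi=\alpha\,q^2s^3$. We have $\alpha\neq0$, since $\int_\Omega\sigma^3h^4\neq0$ by (b).

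For a polynomial $R$ of degree $7$ in classes of degree two, $\int_\Omega R=R(\partial)\Phi/7!$. Here a class acts as a directional derivative, and $q^\vee$ acts as the Laplacian $\Delta$. In $24$ variables, with $q(\sigma)=-6$,
$$\Delta(q^ks^j)=2k(22+2k+2j)\,q^{k-1}s^j-6j(j-1)\,q^ks^{j-2}.$$
Thus $\Delta(q^2s^3)=128\,qs^3-36\,q^2s$ and $\Delta^2(q^2s^3)=7680\,s^3-8640\,qs$.

Write $H=q(h)$, $m=q(h,\tau)$, $t=q(\tau)$ and $s_0=q(\sigma,\tau)$. Since $\partial_hs=0$, we find
\begin{align*}
\partial_\tau^5\partial_h^2(q^2s^3)&=120\,(8m^2+4Ht)\,s_0^3,\\
\partial_\tau^3\partial_h^2\Delta(q^2s^3)&=1536\,Hs_0^3-216\,(8m^2+4Ht)\,s_0,\\
\partial_\tau\partial_h^2\Delta^2(q^2s^3)&=-17280\,Hs_0 .
\end{align*}
Combine these with the coefficients $1$, $-5t/16$ and $t^2/64$. The terms in $H$ cancel, and what remains is $60\,m^2s_0(16s_0^2+9t)$. So the formula holds with $c=\alpha/84$.
\end{proof}

\begin{rmk}
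Here is a check on the formula. The class $\sigma$ restricts to $\cO(-2)$ on the quadrics, which gives $\alpha=1120/9$. Take $d=1$ and $\tau=h-\sigma$, and let $Z$ have the class $P(\tau)/120$ of a $\PP^5$. We find that $p_*(Z\cdot\Omega)$ has degree $40$. This is the degree of the singular surface of an EPW sextic \cite{OG2}.
\end{rmk}

\subsection{Proof of Theorem \ref{main}}
First let $(X,h)$ be general, and take $Y,\Omega,p,\Xi$ from Theorem \ref{corr}.

If $3d=n^2$, let $\tau$ be a primitive class proportional to $3h+n\sigma$. Then $q(\tau)=0$. Otherwise let $(x,y)$ solve \eqref{pell}, and put $\tau=(xh+y\sigma)/\gamma$. When $\gamma=2$, the equation forces $x\equiv y\bmod2$, so $\tau$ is integral by (a). We have $q(\tau)=-4$, and $\tau$ is primitive because the lattice is even. Note also that $xy\neq0$.

In both cases $q(h,\tau)$ and $q(\sigma,\tau)$ are nonzero integers, and so is $16q(\sigma,\tau)^2+9q(\tau)$. Let $Z$ be the cycle given by Proposition \ref{lagr}. The refined intersection $Z\cdot\Omega$ is a $2$-cycle supported on $|Z|\cap\Omega$. By Proposition \ref{inter} and (b), its push-forward to $X$ has nonzero degree. Hence $p(|Z|\cap\Omega)$ contains a surface $S$.

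Any two points of $S$ can be written as $p(z)$ and $p(z')$, with $z,z'\in|Z|\cap\Omega$. These are joined by a chain of rational curves in $Y$, so
$$[p(z)]=\Xi_*[z]=\Xi_*[z']=[p(z')].$$
Thus $S$ is a constant cycle surface.

An arbitrary $(X,h)\in\mathfrak M$ is the special fibre of a family, over a smooth curve, whose general fibre contains a constant cycle surface. The relative Chow variety has countably many components. So, after a finite base change, these surfaces spread out to a flat family. Rational equivalence is preserved by specialization, and the limit surface in $X$ is a constant cycle surface.

We have shown that $\dim S_2X=2$. The uniruled divisors of \cite{CMP} give $\dim S_1X=3$. \qed

\section{Application to $0$-cycles}

\begin{proof}[Proof of Corollary \ref{appli}]
For very general $X$, the Hodge classes in $H^4(X,\Q)$ are spanned by $h^2$ and $c_2$. For $a,b\in h^\perp$ we have
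$$\int_Xh^2ab=2d\,q(a,b),\qquad\int_Xc_2ab=30\,q(a,b).$$
A constant cycle surface is Lagrangian by Mumford's theorem. Its class is therefore $\lambda(15h^2-d\,c_2)$ for some $\lambda$. Its degree is $120\lambda d^2$, so $\lambda>0$. Since $(15h^2-d\,c_2)^2=1728\,d^2$, any two such surfaces have positive intersection number, and they meet.
\end{proof}

Let $S_iCH_0(X)$ be the subgroup generated by the points of $S_iX$. Combining the corollary with the description of $S_1CH_0(X)$ in \cite{CMP}, we obtain every step of Voisin's filtration for these fourfolds:
$$S_2CH_0(X)=\Q\,o_X\ \subset\ S_1CH_0(X)=h\cdot CH_1(X)\ \subset\ CH_0(X).$$

\section{Some open questions}

Theorem \ref{corr} holds in every degree. The arithmetic hypothesis enters only through Proposition \ref{lagr}. It fails, for instance, for the Debarre--Voisin fourfolds, where $(d,\gamma)=(11,2)$.

\begin{ques}
Does the tenfold $Y$ contain a constant cycle Lagrangian when $\NS(Y)$ represents neither $0$ nor $-4$?
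\end{ques}

A positive answer is necessary for Voisin's conjecture on $X$. Indeed, the preimage in $\Omega$ of a constant cycle surface is a constant cycle Lagrangian of $Y$.

In \cite{CMP} it is asked whether $X$ contains a rationally connected Lagrangian subvariety with nonzero self-intersection. On a very general $X$, our surfaces have the required self-intersection. However, the chains of rational curves that join their points lie in $Y$, not in $X$.

\begin{ques}
For $d$ large and as in Theorem \ref{main}, does a very general member of $\mathfrak M^\gamma_{2d}$ contain a rational surface?
\end{ques}

\end{document}
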